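\documentclass[nofootinbib,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\LO}{{\rm LO}}
\newcommand{\vt}{\vartheta}
\newcommand{\om}{\omega}

\begin{document}

\title{\Large\bf Sharp onset of the inverse square law and poles of the
correlations in spin foam gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We study the area correlations of the Barrett--Crane model on a single
4-simplex as a function of both the background spin $j_0$ and the parameter
$\alpha$ of the Gaussian boundary state. We prove an asymptotic formula which is
uniform in $\alpha$, and obtain from it the exact onset of the inverse squared
distance law, $j_0\simeq0.314\,\alpha\log\alpha$ for large $\alpha$. Just below
this scale the correlations are governed by degenerate geometries with two
antipodal pairs of normals. Their interference with the Regge term produces
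infinitely many poles along $j_0\simeq0.188\,\alpha\log\alpha$. We also prove
that the short scale regularization found numerically by Christensen, Livine and
Speziale holds on half-integer backgrounds for generic fixed $\alpha$. The poles
show that it is not uniform in the boundary state.
\end{abstract}

\maketitle

A quantum theory of gravity should reproduce the graviton propagator at large
distances and tame it at short ones. In the spin foam formalism both requirements
can be tested on correlations between areas, computed with a boundary state
peaked on a classical geometry. This state is chosen by hand, so one needs to know
how much of the answer depends on it. In this letter we determine, for the
Barrett--Crane (BC) 4-simplex, the scale at which the inverse square law sets in
as the width of the state varies, and we show that the correlations have poles
just below it.

The correlations were introduced in \cite{Rovelli,BMRS}. Livine and Speziale
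\cite{LS} wrote them as a group integral, and showed that for a state with fixed
$\alpha$ the degenerate configurations of the $10j$-symbol \cite{BCE,BS,FL} drop
out as $j_0\to\infty$. Christensen, Livine and Speziale \cite{CLS} confirmed the
$1/j_0$ law numerically for $\alpha=0.5$ and $\alpha=5$, and found a finite peak
near the Planck scale. With Khavkine \cite{CKLS} they fitted the next order, and
observed unexpected oscillations at intermediate scales for $\alpha=50$ and
$\alpha=100$. The large spin propagator has since been computed in the EPRL model
\cite{EPRLprop}, and graviton dynamics has been studied on extended triangulations
\cite{Han}. To our knowledge neither the range of validity of the law nor the
absence of singularities has been established. To address them we must find the
largest of the terms which are exponentially small at fixed $\alpha$. We take from
\cite{LS} the idea of summing the spins under the group integral. From Barrett and
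Steele \cite{BS} we take the use of the Kirillov formula, and the sorting of
stationary points by their parallel normals. The family that turns out to dominate
appears in their list, with its scaling $j^{-3}$.

We use the model of \cite{CLS,CKLS}. The five tetrahedra are labelled by $I$, and
the ten triangles by $l=(IJ)$, with areas $\ell_{\rm P}^2d_l$, $d_l=2j_l+1$. The
background is the regular 4-simplex with $d_l=D\equiv2j_0+1$, so that squared
distances are proportional to $D$. The correlation of two triangles $a$ and $b$ is
\begin{equation}\label{W}
W_{ab}=\frac1{\cal N}\sum_{j_l}h_a\,h_b\,\Psi[j_l]\,K[j_l],\qquad
h_a=\frac{d_a^2-D^2}{D^2},\qquad {\cal N}=\sum_{j_l}\Psi[j_l]\,K[j_l].
\end{equation}
The boundary state is
\begin{equation}
\Psi[j_l]=\prod_l\exp\Big\{-\frac{\alpha}{2j_0}(j_l-j_0)^2+i\theta d_l\Big\},
\qquad\theta=\arccos\tfrac14 .
\end{equation}
The spins $j_l$ are half-integers. The parameter $j_0>0$ of the state can be any
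real number, and we will say when we restrict it to half-integers. The kernel is
the BC amplitude \cite{BC} with a face weight $k\in\mathbb R$,
\begin{equation}\label{K}
K[j_l]=(-1)^{\sum_l2j_l}\prod_ld_l^{\,k}\;{\cal E}[d_l],\qquad
{\cal E}[d_l]=\int_{(S^3)^5}\prod_Idx_I\prod_l\frac{\sin d_l\phi_l}{\sin\phi_l},
\end{equation}
where $\phi_{IJ}\in[0,\pi]$ is the angle between $x_I$ and $x_J$, and the measures
are normalized. We write
\begin{equation}
s=\frac{4j_0}{\alpha},\qquad\Theta=\pi-\theta,\qquad\zeta=\Theta-\frac\pi2 ,
\end{equation}
so that $s$ is the squared width of the Gaussian in the variables $d_l$.

Two triangles are equal, adjacent or opposite, and we list matrix entries in this
order. Under permutations of the tetrahedra $\mathbb R^{10}$ splits into
representations of dimensions 1, 4 and 5. The projectors $\Pi_1$, $\Pi_4$, $\Pi_5$
have entries $(\frac1{10},\frac1{10},\frac1{10})$,
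$(\frac25,\frac1{15},-\frac4{15})$ and $(\frac12,-\frac16,\frac16)$. The Hessian
of the Regge action \cite{BMRS} is
$H=\frac{\sqrt{15}}4\Pi_4-2\sqrt{15}\,\Pi_5$, with entries
$\frac{\sqrt{15}}{10}(-9,\frac72,-4)$, and the inverse square law reads
\begin{equation}\label{LO}
W^{\LO}=\frac{4s}{D^2}\Big(1-\frac{is}{2D}H\Big)^{-1}
\simeq\frac4{j_0}\,(\alpha-iH)^{-1}.
\end{equation}
The moduli of its entries are those used in \cite{CLS}. Fix $\alpha_0>0$ and let
$\alpha\ge\alpha_0$, so that $s/D$ is bounded. Since $H$ is real and has no
vanishing entry, the spectral decomposition gives
\begin{equation}\label{size}
|W^{\LO}_{aa}|\asymp s/D^2,\qquad |W^{\LO}_{ab}|\asymp s^2/D^3\quad(a\ne b),
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants.

To state what corrects (\ref{LO}), we introduce the constants
\begin{equation}
C_*=2\theta^2+8\zeta^2=4\pi^2-12\pi\Theta+10\Theta^2\simeq3.9856,\qquad
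\Omega=6\pi-10\Theta\simeq0.6148,
\end{equation}
the matrix $\Gamma$ with the non-zero entries
\begin{equation}\label{Gamma}
\tfrac1{15}\big(3\theta^2+12\zeta^2,\;\;9\zeta^2-6\theta\zeta,\;\;
\theta^2-4\theta\zeta+10\zeta^2\big)\simeq(0.399,\,-0.095,\,0.070),
\end{equation}
and the function
\begin{equation}\label{R}
R=\kappa\,\Big(\frac Ds\Big)^{3/2}e^{\,i\Omega D-C_*s/2},\qquad
\kappa=\frac{15}{2^{13/2}}\Big(\frac53\Big)^{7/4}e^{3\pi i/4}.
\end{equation}
Our main result is the following. \emph{For fixed $k$ and $\alpha_0$, as
$D\to\infty$, uniformly in the region $\alpha\ge\alpha_0$,
$s\ge\frac23\log D$,}
\begin{equation}\label{main}
W_{ab}=\frac{W^{\LO}_{ab}\,\big(1+O(D^{-1})\big)
-\dfrac{4s^2}{D^2}\,\Gamma_{ab}\,R\,\big(1+O(s^{-1/2})\big)}
{1+O(D^{-1})+R\,\big(1+O(s^{-1/2})\big)} .
\end{equation}
\emph{The numerator and the denominator are separately the two sums in (\ref{W}),
divided by a common continuous non-vanishing factor.}
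We first prove (\ref{main}), and then draw its consequences at large and short
scales. The analytic tools are integration by parts and the stationary phase
expansion, for complex phases and with parameters
(\cite{Hormander}, Theorems 7.7.1, 7.7.5 and 7.7.6).

\medskip
We start by performing the sums. With $\delta_l=d_l-D$, the product $\Psi K$ is a
constant times
${\cal E}\prod_l(d_l/D)^ke^{-\delta_l^2/2s-i\Theta\delta_l}$. Each link $(IJ)$
belongs to two of the five stars of the complete graph on the nodes $I$.
H\"older's inequality applied to these stars gives
\begin{equation}\label{Holder}
\int\prod_Idx_I\prod_l\frac1{\sin\phi_l}\le
\Big\|\frac1{\sin\phi}\Big\|_{L^{5/2}(S^3)}^{10}<\infty ,
\end{equation}
so $\cal E$ is bounded. As $s=O(D)$, terms with some $|\delta_l|>D^{2/3}$ are
smaller than any power of $D$. Up to an error $O(D^{-20})$, we can therefore
replace $(d_l/D)^k$ by a Taylor polynomial in $\delta_l/D$ and sum each $d_l$ over
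all integers. For a polynomial $P$, Poisson summation gives
\begin{equation}\label{Poisson}
\sum_{d\in\mathbb Z}P(\delta)\,e^{-\delta^2/2s-i\Theta\delta}\,
\frac{\sin d\phi}{\sin\phi}
=\sqrt{2\pi s}\,e^{iD\Theta}\!\!\sum_{\vt\in\pm\phi+2\pi\mathbb Z}
\frac{e^{iD\om}}{2i\sin\vt}\,P(-i\partial_\om)\,e^{-s\om^2/2},
\qquad\om=\vt-\Theta .
\end{equation}
The $\vt$ are the signed lengths of the geodesics joining the two points. We drop
the prefactor, which is common to both sums in (\ref{W}). These become integrals of
$e^{iD\Phi-sC/2}$, with a phase and a cost
\begin{equation}
\Phi=\sum_l\om_l,\qquad C=\sum_l\om_l^2 .
\end{equation}
Put $\lambda=s/D$. Powers of $\delta/D$ turn into polynomials in $\lambda\om$ and
$\lambda/D$, beginning with $\delta/D\mapsto i\lambda\om$ and
$(\delta/D)^2\mapsto\lambda/D-\lambda^2\om^2$. The face weights thus give a factor
$1+O(\lambda|\om|+\lambda/D)$. The face weights and insertions together give
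\begin{equation}\label{ins}
\frac4{D^2}\big(s\,\delta_{ab}-s^2\om_a\om_b\big)
+\lambda^2\,O\big(|\om|^3+|\om|D^{-1}+D^{-2}\big)
\end{equation}
for bounded $\om$. When $\lambda\to0$, the second term is
$O(\lambda^3+\lambda^2/D)$.

The cost vanishes only at the regular 4-simplex with all $\vt_l=\Theta$, which we
call the principal configuration. We isolate it with a smooth cutoff in the
$\om_l$. In terms of the Gram matrix $G_{IJ}=x_I\cdot x_J$, the measure is
$2\pi^{-6}\,\delta(\det G)\prod_l\sin\phi_l\,d\phi_l$ \cite{FL,KS}. At $\om=0$ the
matrix $G$ has the null vector $(1,\dots,1)$, and its other eigenvalues are $5/4$.
Second order perturbation theory for the null eigenvalue shows that on $\det G=0$
\begin{equation}
\frac{\sqrt{15}}4\,\Phi=\frac18\sum_l\om_l^2
-\frac38\sum_I\Big(\sum_J\om_{IJ}\Big)^2+O(\om^3).
\end{equation}
Hence $\Pi_1\om=O(\om^2)$, and $\Phi=\frac12\,\om\cdot M\om+O(\om^3)$ with
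$M=(\Pi_5-8\Pi_4)/\sqrt{15}$. On the nine-dimensional tangent space $M$ is
invertible, with $M^{-1}=-H/2$. The stationary phase expansion for
$\Phi+i\lambda C/2$ therefore holds uniformly for bounded $\lambda\ge0$.

The principal term ${\cal N}_0$ of $\cal N$ is then $\asymp D^{-9/2}$. The
normalized average of $\om_a\om_b$ is
$[(\Pi_4+\Pi_5)(s-iDM)^{-1}]_{ab}+O(D^{-2})$, and a function vanishing to order
one or three has average $O(D^{-1})$ or $O(D^{-2})$ respectively. By (\ref{ins}),
the principal term of the numerator is
${\cal N}_0\,(W^{\LO}_{ab}+O(\lambda^2/D^2))$. By (\ref{size}), the relative error
is $O(D^{-1})$. We will also need the value of ${\cal N}_0$ for small $\lambda$.
The matrix $M$ has signature $+1$ and $|\det M|=2^{12}15^{-9/2}$, and
$|\nabla\det G|=625\sqrt6/512$. With the factor $(2i)^{-10}$ from (\ref{Poisson}),
\begin{equation}\label{N0}
{\cal N}_0=-\frac{e^{i\pi/4}}{4\pi^{3/2}}\Big(\frac35\Big)^{7/4}D^{-9/2}
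\big(1+O(\lambda+D^{-1})\big).
\end{equation}
As a check, multiply by 16 for the sign flips of the $x_I$ and add the complex
conjugate. Up to the overall sign, this gives the amplitude and the phase $\pi/4$
of the Regge term in Eq.~(37) of \cite{BS}.

Away from the principal configuration $C$ is bounded below by a positive constant.
By (\ref{Holder}) there is then a $T$ such that, for $s\ge T\log D$, both $R$ and
all the remaining terms are $O(D^{-20})$. This proves (\ref{main}) in that range.
From now on
\begin{equation}\label{range}
\tfrac23\log D\le s\le T\log D ,
\end{equation}
so that derivatives of $e^{-sC/2}$ only cost powers of $\log D$.

\medskip
Next we localize the remaining terms. Call two points parallel if $x_I=\pm x_J$.
Near a configuration where this happens, the terms of (\ref{Poisson}) are singular
and must be taken in pairs $\vt=m\pi\pm r$. Let $X$ be the tangent vector at $x_I$
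of the short geodesic to $(-1)^mx_J$, so that $r=|X|$. For any smooth $F$,
\begin{equation}\label{Kir}
\sum_\pm\frac{F(m\pi\pm r)}{2i\sin(m\pi\pm r)}
=\frac{(-1)^m\,r}{i\sin r}\int_{S^2}\frac{dn}{4\pi}\,F'(m\pi+n\cdot X),
\end{equation}
where $n$ is a unit tangent vector at $x_I$. On such a link we set
$\vt=m\pi+n\cdot X$. With $\nu$ parallel links, each local piece takes the form
$D^\nu\int A\,e^{iD\Phi-sC/2}$, where $A$ and its derivatives are bounded. Terms
with some $|\om_l|>10$ are negligible in the range (\ref{range}), so finitely many
remain.

Let $q$ be a configuration of the $x_I$, $\vt_l$ and $n_l$. We say that $q$ has
exponent $p$ if, for every $\epsilon>0$, the pieces supported close enough to $q$
are
\begin{equation}
O\big(D^{-p+\epsilon}e^{-sC(q)/2}\big).
\end{equation}
For the numerator these bounds carry an extra factor $\lambda^2$. If $d\Phi\ne0$,
every $p$ is allowed. If the Hessian of $\Phi$ has rank at least $\rho$,
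stationary phase in $\rho$ of the variables gives $p=\rho/2-\nu$.

Parallel links give a useful bound on this rank. Choose a spanning forest of them,
with $f$ links. Since $n\cdot X$ vanishes for all $n$ at $X=0$, the Hessian in the
$x_I$ and in the $n_l$ of the forest has the form
$\left(\begin{smallmatrix}Q&B^T\\B&0\end{smallmatrix}\right)$. Here $B$ gives the
components of the $\delta X_l$ orthogonal to the $n_l$, and is onto
$\mathbb R^{2f}$. Hence
\begin{equation}\label{rank}
\rho\ge4f+{\rm rank}\,Q|_{\ker B}.
\end{equation}

Let $u_{IJ}$ be the unit tangent at $x_I$ of the geodesic of length $\vt_{IJ}$, so
that $x_J=x_I\cos\vt_{IJ}+u_{IJ}\sin\vt_{IJ}$. On a parallel link $u_{IJ}=n$ and
$u_{JI}=-(-1)^mn$. Since $d\vt_{IJ}=-u_{IJ}\cdot dx_I-u_{JI}\cdot dx_J$, the
stationary points are the nets of geodesics balanced at each node,
\begin{equation}\label{bal}
\sum_{J\ne I}u_{IJ}=0 .
\end{equation}
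We now classify them. We repeatedly use the \emph{rhombus rule}: four unit vectors
with zero sum, three of which are coplanar, form two opposite pairs. We also use
$|\om_l|\ge|\phi_l-\Theta|$. It implies that a link between antipodal points costs
at least $\theta^2$, and one between equal points at least $\Theta^2$. The two
links from any point to an antipodal pair together cost at least $2\zeta^2$.

(i) \emph{No parallel points.} Equation (\ref{bal}) reads $\sum_Jw_{IJ}x_J=0$, for
a symmetric matrix $w$ with off-diagonal entries $1/\sin\vt_{IJ}$. If the $x_I$
span $\mathbb R^4$, they obey a single relation $\sum v_Ix_I=0$, so
$w_{IJ}\propto v_Iv_J$ and no $v_I$ vanishes. Flipping a point shifts its four
lengths by $\pi$ and preserves (\ref{bal}), so we may take $v_I>0$. The $x_I$ are
then the outward normals of a 4-simplex, whose areas are proportional to
$v_Iv_J\sin\phi_{IJ}$ and hence equal. A tetrahedron with faces of equal area has
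equal opposite edges, so the 4-simplex is regular, as noted in \cite{BS}. These
nets have $\rho=9$ and $p=9/2$. Apart from the principal one, each has a link with
$\vt_l\in\Theta+\pi\mathbb Z$, $\vt_l\neq\Theta$, or a link with
$\vt_l\in-\Theta+2\pi\mathbb Z$. Thus $C\ge4\theta^2$.

If the $x_I$ span three dimensions, the rhombus rule puts each point on exactly
two great circles containing three of the points. This gives ten incidences, which
is impossible since 3 does not divide 10. Otherwise the points lie on one great
circle. We call a net \emph{circular} if its points lie on one great circle and no
three of them are parallel.

(ii) \emph{One parallel pair}, $x_1=\pm x_2$. Suppose that the net is not
circular. At $I=3,4,5$ the tangents $u_{I1}$ and $u_{I2}$ are parallel. They must
form one of the two opposite pairs, or else all four tangents would be parallel.
So $x_3,x_4,x_5$ lie on a great circle which misses $x_1$. Then
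$u_{13},u_{14},u_{15}$ are coplanar and pairwise non-parallel, against the rule.
These nets are therefore all circular.

(iii) \emph{Two parallel pairs}, $x_1=\pm x_2$ and $x_3=\pm x_4$. If the net is
not circular we call it \emph{crossed}. The rule then gives $u_{13}=-u_{14}$ and
$u_{12}=-u_{15}$, and the analogous relations at nodes 2, 3 and 4, as well as
$u_{51}=-u_{52}$ and $u_{53}=-u_{54}$. They persist when $x_1,x_3,x_5$ are moved
freely, so crossed nets form nine-dimensional families.

Slide $x_2$ by $r$ along the great circle through $x_1,x_5$, and $x_4$ by $r'$
along the one through $x_3,x_5$. Both motions lie in $\ker B$, and by the relations
above neither changes $\Phi$ on its own. Only $\vt_{24}$ depends on both, and
$\partial_r\partial_{r'}\vt_{24}=-v\cdot v'/\sin\vt_{24}$. Here $v$ and $v'$ are
the components of the two velocities orthogonal to the plane of $x_2,x_4$. They
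are non-zero multiples of the same component of $x_5$, so the mixed derivative does
not vanish. By (\ref{rank}), $\rho\ge10$ and $p=3$.

If both pairs are antipodal, the other eight links form four pairs costing at least
$2\zeta^2$ each, and $C\ge C_*$. If not, $C\ge\theta^2+\Theta^2>C_*$. Equality
$C=C_*$ holds only for
\begin{equation}\label{cross}
x_1=-x_2=e_1,\quad x_3=-x_4=e_2,\quad x_5=e_3,\qquad
\vt_{12}=\vt_{34}=\pi,\quad\hbox{all other }\vt_l=\pi/2,
\end{equation}
with $e_1,e_2,e_3$ orthonormal. This configuration satisfies (\ref{bal}), with
$u_{12}=u_{34}=-e_3$.

(iv) \emph{Three parallel points but not four.} Let them be $x_1,x_2,x_3$. If
$x_4=\pm x_5$ then $f=3$ and $\nu=4$, and (\ref{rank}) gives $p=2$. Otherwise
$f=2$ and $\nu=3$. The three parallel tangents at $x_4$ cannot sum to zero, so all
the points lie on a great circle, at angles $\beta_I$. Moving $x_4$ in either
direction normal to this circle, the second derivative of $\Phi$ is
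\[
\sum_J\cot\vt_{4J}=\pm\big[\cot(\beta_5-\beta_4)-\cot(\beta_1-\beta_4)\big]\ne0 .
\]
So $\rho\ge10$, and again $p=2$. The three points are either all equal, with
$C\ge3\Theta^2$, or include an antipodal pair. In both cases
$C\ge2\theta^2+\Theta^2+4\zeta^2$.

(v) \emph{Four or five parallel points.} Here we do not use (\ref{Kir}). The bound
(\ref{Holder}) gives $p=0$, with $C(q)$ replaced by $\sum_l(\phi_l-\Theta)^2$. The
six links among four parallel points already contribute at least
$4\theta^2+2\Theta^2$ to this sum.

\medskip
It remains to treat the circular nets. By (\ref{bal}) all their tangents lie along
the circle. Orient it, and draw an arrow $I\to J$ when $u_{IJ}$ points forward, so
that $\vt_{IJ}=\beta_J-\beta_I$ modulo $2\pi$. Each node has two incoming and two
outgoing arrows. Up to relabelling the arrows are then $I\to I+1$, which we call
short, and $I\to I+2$, which we call long, with indices modulo 5.

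Let us first minimize the cost. The lengths around any directed cycle add up to a
multiple of $2\pi$. If one of the five directed triangles $(I,I+2,I+4)$ has a sum
other than $2\pi$, it costs at least $3\Theta^2>C_*$. If all five sums are $2\pi$,
the sums over the short and the long 5-cycles obey $S_{\rm short}+2S_{\rm
long}=10\pi$. So $S_{\rm short}$ is an odd multiple of $2\pi$, and any value other
than $2\pi$ costs at least $(6\pi-5\Theta)^2/5>C_*$.

The five triangles and the short cycle span the cycle space of the graph. In the
remaining case, the lengths therefore differ by a gradient $t_J-t_I$ from those of
the regular pentagon, which are $2\pi/5$ and $4\pi/5$. The cross terms cancel by
cyclic symmetry, and
\begin{equation}\label{pent}
C=5\Big(\frac{2\pi}5-\Theta\Big)^2+5\Big(\frac{4\pi}5-\Theta\Big)^2
+\sum_{I\to J}(t_J-t_I)^2=C_*+\sum_{I\to J}(t_J-t_I)^2 .
\end{equation}
The minimum is the same as for the crossed nets.

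We now show that every circular net has $p=3$, although its Hessian can
degenerate. At least one point is parallel to no other, and we label it 5. Write
$x_I=(\sqrt{1-|y_I|^2}\,e^{i\beta_I},\,y_I)$ with $y_I\in\mathbb R^2$, and use
rotations to set $\beta_5=0$ and $y_5=y_1=0$. Collect in $Y$ the vectors
$y_2,y_3,y_4$ and the components of the $n_l$ normal to the circle. Then $\Phi$ is
stationary and constant on $Y=0$. By the ${\rm O}(2)$ symmetry, its Hessian in $Y$
consists of two copies of a matrix ${\cal H}(\beta)$ of size $3+\nu$.

For $\beta$ with no parallel points we can eliminate the $n_l$. Each contributes a
factor $m\pi-\vt_l$ to $\det{\cal H}$, and what is left is the quadratic form
\begin{equation}\label{Q}
Q=\sum_{I\to J}\frac{(y_I^2+y_J^2)\cos\vt_{IJ}-2y_Iy_J}{\sin\vt_{IJ}}
=\sum_{I\to J,\ I,J\le4}\frac{(z_J-z_I)^2}{\tau_J-\tau_I},
\qquad\tau_I=-\cot\beta_I,\quad z_I=\frac{y_I}{\sin\beta_I},
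\end{equation}
now in scalar variables $y_I$. Indeed, for each arrow the terms of the two sums
differ by $y_J^2\cot\beta_J-y_I^2\cot\beta_I$, with the terms of node 5 omitted,
and these differences cancel at each node. With $a_i=\tau_{i+1}-\tau_i$ and
$\xi_i=z_{i+1}-z_i$,
\[
Q=\sum_{i=1}^3\frac{\xi_i^2}{a_i}+\frac{(\xi_1+\xi_2)^2}{a_1+a_2}
+\frac{(\xi_2+\xi_3)^2}{a_2+a_3}-\frac{(\xi_1+\xi_2+\xi_3)^2}{a_1+a_2+a_3}.
\]
Its determinant in the $\xi_i$ is $2/(a_1a_2a_3)$. Since
$a_i=\sin\vt_{i,i+1}/(\sin\beta_i\sin\beta_{i+1})$, in the variables $y_2,y_3,y_4$
this becomes
\begin{equation}\label{det}
\det Q=-2\sin^2\vt_{51}\prod_{\rm short}\frac1{\sin\vt_l}.
\end{equation}
By continuity, $\det{\cal H}$ is a non-vanishing smooth function times
$\prod(\vt_l-m_l\pi)$. The product runs over the \emph{long} links which are
parallel at the given net, and there are at most two of them.

If there are none, $\rho=2(3+\nu)$ and $p=3$. If there is one, the determinant has
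a simple zero and $\cal H$ has corank one. If there are two, $\cal H$ has size 5,
and rank at least 4 by the argument leading to (\ref{rank}), so the corank is again
one. In these two cases we integrate out $2(2+\nu)$ non-degenerate components of
$Y$. This leaves a factor $D^{-2}$ and an integral over $\beta$ and one vector
$y\in\mathbb R^2$.

Up to a constant, the remaining phase is $|y|^2g$, with $g$ smooth in $\beta$ and
in the polar coordinates of $y$. At $y=0$, $g$ is a non-vanishing multiple of
$\det{\cal H}$. With one long parallel link, $g$ has a non-zero gradient in
$\beta$. With two, it has a non-degenerate Hessian in their two lengths, which are
independent linear functions of $\beta$. Either way the integral over $\beta$ is
$O((1+D|y|^2)^{-1})$, and the integral over $y$ then gives $O(D^{-1}\log D)$. So
$p=3$ for all circular nets.

We summarize the non-principal contributions:
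\begin{center}
\begin{tabular}{lcl}
\hline
configuration & \quad$p$\quad{} & lower bound on $C$\\
\hline
regular & $9/2$ & $4\theta^2>6.94$\\
crossed & $3$ & $C_*$, attained only at (\ref{cross})\\
circular & $3$ & $C_*$, attained only at the regular pentagon\\
three parallel points & $2$ & $2\theta^2+\Theta^2+4\zeta^2>7.05$\\
four or five parallel points & $0$ & $4\theta^2+2\Theta^2>13.59$\\
\hline
\end{tabular}
\end{center}
In the range (\ref{range}), and for $C\ge C_*$, we have
$e^{-s(C-C_*)/2}\le D^{-(C-C_*)/3}$. Every entry of the table, apart from the two
minima, satisfies $(C-C_*)/3>3-p$. For each configuration of the $x_I$, cover the
compact set of the $n_l$ by finitely many neighbourhoods on which our bounds hold,
and take a patch in the $x_I$ small enough for all of them. Finitely many patches
cover $(S^3)^5$. Hence, outside neighbourhoods of the two minima, the total is
$O(D^{-3-\eta}e^{-sC_*/2})$ for some $\eta>0$.

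Near each minimum the stationary set is a nine-dimensional manifold, with a
non-degenerate transverse Hessian and $\Phi=\Omega$. Transverse stationary phase
gives $D^{-3}e^{i\Omega D}$ times an integral of $e^{-sC/2}$ over the manifold,
with an error $O(D^{-4+\epsilon}e^{-sC_*/2})$. For the pentagon, (\ref{pent}) is a
Gaussian in four variables, and the contribution is
$O(D^{-3}s^{-2}e^{-sC_*/2})$. Near (\ref{cross}) there are only three such
variables. If the angles $\phi_{13},\phi_{15},\phi_{35}$ are $\pi/2+\gamma_i$, then
\[
C=C_*+4\gamma_1^2+2\gamma_2^2+2\gamma_3^2 .
\]
The crossed nets therefore dominate, by a factor $\sqrt s$.

To find their coefficient, we collect the factors at (\ref{cross}).
\begin{itemize}
\item The eight links of length $\pi/2$ give $(2i)^{-8}$.
\item Each antipodal link gives $-D$ from (\ref{Kir}), and has measure
$d^3X\,dn/(2\pi^2\cdot4\pi)$.
\item The transverse phase pairs each $\delta n$ with the components of $X$
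orthogonal to $n$, and reduces to $-rr'$ on $\ker B$. Its Hessian has signature
zero and determinant of modulus one, and gives $(2\pi/D)^5$.
\item The measure of $x_1,x_3,x_5$ is $(2/\pi^2)\,d^3\gamma$ at $\gamma=0$, and the
Gaussian in $\gamma$ gives $\frac14(2\pi/s)^{3/2}$.
\item There are 15 choices of the two pairs.
\end{itemize}
Altogether,
\begin{equation}
{\cal N}-{\cal N}_0=\frac{15}{2^{17/2}\pi^{3/2}}\;D^{-3}s^{-3/2}\,
e^{\,i\Omega D-C_*s/2}\,\big(1+O(s^{-1/2})\big),
\end{equation}
and dividing by (\ref{N0}) gives (\ref{R}). In the numerator, (\ref{ins})
contributes $-4\lambda^2\om_a\om_b$ at leading order. At (\ref{cross}), $\om_l$ is
$\theta$ on the two antipodal links and $-\zeta$ on the others. Each link is
antipodal in three of the 15 choices. Two opposite links are both antipodal in one
choice, and two adjacent links never are. The average of $\om_a\om_b$ is thus
(\ref{Gamma}), which completes the proof of (\ref{main}).

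\medskip
Let us now read off the large scale behaviour. Since $D/s\simeq\alpha/2$,
\begin{equation}
R\simeq\kappa\,(\alpha/2)^{3/2}\,e^{\,i\Omega(2j_0+1)-2C_*j_0/\alpha}.
\end{equation}
For $a\neq b$, by (\ref{size}), the ratio of the two terms in the numerator of
(\ref{main}) is $\asymp D|R|$. If this tends to zero, $W_{ab}/W^{\LO}_{ab}\to1$.
Suppose instead that it stays away from zero. Then $W_{ab}/W^{\LO}_{ab}$ stays away
from 1 when $R\to0$, and diverges when $R$ stays away from zero. This is our first
result: \emph{in the region of validity of (\ref{main}), for distinct triangles and
$j_0\to\infty$,}
\begin{equation}\label{iff}
\frac{W_{ab}}{W^{\LO}_{ab}}\to1\qquad\hbox{\emph{if and only if}}\qquad
j_0\,\alpha^{3/2}\,e^{-2C_*j_0/\alpha}\to0 .
\end{equation}
At fixed $\alpha$ the condition holds, and (\ref{main}) gives the law tested in
\cite{CLS} with relative error $O(1/j_0)$, for every $\alpha$ and $k$. For large
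$\alpha$ the onset is at
\begin{equation}\label{onset}
j_0=\frac{\alpha}{4C_*}\big(5\log\alpha+2\log\log\alpha+O(1)\big),
\qquad\frac5{4C_*}\simeq0.314 .
\end{equation}
Note that small relative uncertainties of the areas and the angles only require
$j_0\gg\alpha$. This usual criterion for a semiclassical state is therefore not
sufficient. Along $s=t\log D$, (\ref{main}) gives three regimes,
\begin{equation}
|W_{ab}|=D^{-e(t)+o(1)},\qquad
e(t)=\begin{cases}2,&2/3\le t<3/C_*,\\ (1+C_*t)/2,&3/C_*<t<5/C_*,\\
3,&t>5/C_*.\end{cases}
\end{equation}
Only the last agrees with (\ref{size}). In the first,
$W_{ab}\simeq-16\,\Gamma_{ab}/\alpha^2$, a plateau on which the correlation does
not depend on the distance at leading order.

\medskip
We turn to the question of regularity. At the edge of the plateau $|R|=1$, and the
denominator of (\ref{main}) can vanish. There $s/\log D\to3/C_*>2/3$, so
(\ref{main}) applies. The real and imaginary parts of $\log R$ are coordinates on
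this part of the $(j_0,\alpha)$ plane: the phase determines $D$, and $|R|$ is
strictly decreasing in $s$. Take a small circle in these coordinates around a point
where $R=-1$. On it $1+R$ is bounded away from zero and winds once around the
origin. For large $D$ the same is true of the denominator, which must then vanish
inside the circle. The numerator does not vanish there, as it is close to
$4s^2\Gamma_{ab}/D^2$.

This is our second result: \emph{for every $k$ and every large integer $n$, there
are real values of $j_0$ and $\alpha$ at which all the components $W_{ab}$ diverge,
with}
\begin{equation}\label{poles}
\Omega\,(2j_0+1)=2\pi n+\frac\pi4+o(1),\qquad
j_0=\frac{\alpha}{4C_*}\Big(3\log\frac\alpha2+2\log|\kappa|+o(1)\Big).
\end{equation}
They are spaced by $\pi/\Omega\simeq5.11$ in $j_0$, along
$j_0\simeq0.188\,\alpha\log\alpha$. The mechanism is the familiar one that produces
zeros of a partition function where two phases exchange dominance \cite{Fisher}.

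The singularities are still felt if $j_0$ is restricted to half-integers. The proof
of (\ref{main}) allows a bounded imaginary part of $s$, since the factor
$e^{-i\,{\rm Im}(s)\,C/2}$ can be absorbed into the smooth amplitude. For each
large $D$ the equation $R=-1$ has a solution with $|{\rm Im}\,s|\le2\pi/C_*+o(1)$.
By Rouch\'e's theorem, \emph{every} large half-integer $j_0$ has a pole in complex
$\alpha$ with $|\arg\alpha|=O(1/\log j_0)$. Moreover $\Omega/\pi$ is irrational,
because $\cos\Theta=-1/4$. So $R\to-1$ along a sequence of half-integers $j_0$ and
real values of $\alpha$. Along it $\alpha^2|W_{ab}|\to\infty$, which gives
resonances arbitrarily far above the plateau.

The regularization reported in \cite{CLS} can nevertheless be proved in the
following form. Let $j_0\ge1/2$ be a half-integer. As in \cite{positivity}, write
$\cal E$ as the squared norm of the product of ten singlets, each of squared norm
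$d_l$, projected on the ${\rm SU}(2)$ invariants at each node. For $d_l=D$, test
this vector against the normalized invariants that join the links into the three
loops $(125)$, $(345)$ and $(1324)$. The overlap is $\pm D^3/D^5$, so
${\cal E}[D]\ge D^{-4}$.

Next, $\cal E$ vanishes unless $\sum_J\delta_{IJ}$ is even at each node, so the
links with odd $\delta_l$ form a union of cycles. A non-zero $\delta$ therefore has
$\sum_l\delta_l^2\ge3$. If it is non-zero on two opposite links, then
$\sum_l\delta_l^2\ge4$. We also have $|h_a|\le3\delta_a^2/D$,
$(d_l/D)^k\le(1+|\delta_l|)^{|k|}$, and $\cal E$ is bounded. Hence there are
constants $c,c'>0$, depending only on $k$, such that for opposite triangles
\begin{equation}\label{UV}
|W_{ab}|\le c'\,D^2\,e^{-\alpha/2j_0}\qquad\hbox{whenever}\qquad
D^4\,e^{-3\alpha/8j_0}\le c .
\end{equation}
The correlations are thus exponentially suppressed for $j_0\ll\alpha/\log\alpha$,
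where the state is narrower than the spacing of the area spectrum.

The same estimate shows that, for each half-integer $j_0$, the analytic function
${\cal N}(\alpha)$ is not identically zero, so its zeros are isolated. For $\alpha$
in a compact subset of $(0,\infty)$, (\ref{main}) excludes zeros for all but
finitely many $j_0$. Therefore, \emph{for every $\alpha$ outside a discrete subset
of $(0,\infty)$, the correlations are finite on all half-integer backgrounds, and
$|W_{ab}|\le c(\alpha,k)/j_0$.}

\medskip
Several questions remain open. Our formulas do not cover the interval from
$j_0\sim\alpha/\log\alpha$ to $j_0\sim\frac16\alpha\log\alpha$, so they do not give
the shape of the first peak. This would require a finer analysis of cases (iv) and
(v). We have not estimated the implied constants, so we cannot say at which
$\alpha$ the first pole occurs, nor compare quantitatively with existing data. The
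interference term $R$ is a natural candidate for the oscillations seen in
\cite{CKLS}, but we have not tested this.

We have also kept the diagonal state and the BC kernel of \cite{CLS}, with their
known limitations. The constants $C_*$ and $\Omega$ belong to this model and to the
equilateral background. It would be interesting to know whether a dynamically
selected state \cite{DL} avoids the zeros of $\cal N$, and whether similar zeros
occur for the EPRL vertex.

In conclusion, we have proved the inverse square law for the area correlations on
a BC 4-simplex uniformly in the width of the boundary state, and found the exact
scale at which it sets in. The correlations are suppressed when the state resolves
the area spectrum. Between the two regimes they pass through a line of poles, so
the discreteness of the spectrum does not by itself make them finite.

\end{document}
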